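\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathcal{A}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fd{\mathfrak{d}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fr{\mathfrak{r}}
\def\ad{\operatorname{ad}}
\def\End{\operatorname{End}}
\def\spn{\operatorname{span}}

\begin{document}

\title[Three-wave tableaux and symmetric spaces]{Three-wave tableaux, involutivity, and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple involutive three-wave systems in three or more independent variables. No Lie algebra, resonance relation or conservation law is assumed. Every such system turns out to be the $G/G_0$-system of a semisimple symmetric space, taken along a real diagonalizable abelian subspace. In particular, it has a Lax pair with a spectral parameter. For this class of tableaux, involutivity therefore implies integrability, which answers a question of Musso and Nicolodi. The classification fails in two independent variables.
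\end{abstract}

\maketitle

\section{Introduction}

\noindent Many of the soliton equations of submanifold geometry are instances of the $G/G_0$-system of Terng \cite{Te}, or of the closely related curved flat system of Ferus and Pedit \cite{FP}. These systems extend the $n$-wave equations of Zakharov and Manakov \cite{ZM} to arbitrary symmetric spaces. In three or more independent variables they are overdetermined, and Terng and Wang \cite{TW} showed that they are in involution. Musso and Nicolodi \cite{MN1} explained this fact by their notion of a tableau over a Lie algebra, under which the $G/G_0$-system corresponds to the \emph{Cartan tableau} of a semisimple Lie algebra. They then asked which tableaux give integrable systems, and whether some restriction on the tableau guarantees integrability.

\vskip0.2cm

We answer this question for three-wave systems in at least three independent variables. Such a system consists of finitely many vector valued waves, each carried by a family of parallel real hyperplanes, and each driven by products of two other waves. The hyperplanes and the coupling constants are arbitrary. We call the system \emph{simple} if it has no proper quotient system and a certain trace form does not vanish identically. Our main result, Theorem \ref{main}, is the following.

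\begin{quote}
\emph{In three or more independent variables, a simple three-wave system in involution is the $G/G_0$-system of a semisimple symmetric space, taken along a real diagonalizable abelian subspace.}
\end{quote}

Thus the compatibility conditions alone produce a Lie algebra and a spectral parameter, and force the characteristic covectors to be proportional to roots. When all the waves are scalar, the systems are indexed by the connected Dynkin diagrams of rank at least three, together with a choice of signs and of a subspace of the Cartan subalgebra. For systems with an invariant positive scalar product, simplicity just means that the system does not decouple.

\vskip0.2cm

The works \cite{Te,TW,MN1} start from a Lie algebra and derive a system. The sequels \cite{MN2,MN3} develop this construction and study the Cauchy problem. We know of no earlier converse. The principle that consistency in higher dimensions should imply integrability is familiar for lattice equations, where it underlies the classification of Adler, Bobenko and Suris \cite{ABS}. A different test for the integrability of wave interactions, based on additional conserved quantities, is due to Zakharov and Schulman \cite{ZS}. The contrast between two and three variables parallels the theorems of Tits on spherical buildings \cite{Ti} and of Thorbergsson on isoparametric submanifolds \cite{Th}, although we use neither. In rank two, a link between isoparametric hypersurfaces and $n$-wave systems was found by Ferapontov \cite{Fe}.

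\vskip0.2cm

In Section \ref{s:def} we define three-wave systems, compute their conditions of involution, and state the theorem. In Section \ref{s:lie} we attach a semisimple Lie algebra to a simple involutive system. Its degree zero part consists of derivations, as in the Tits--Kantor--Koecher construction \cite{Ko}. This algebra is graded only by \emph{rays} of covectors. In Section \ref{s:roots} we prove that, in dimension at least three, such a grading comes from a linear map. Section \ref{s:proof} completes the proof and gives consequences and examples.

\vskip0.2cm

We do not settle the question of \cite{MN1} for all tableaux. Systems in two variables, systems with complex characteristics, and systems in which a wave enters its own equation are not classified here.

We follow \cite{BCGGG} for exterior differential systems and \cite{Bo} for Lie algebras and root systems. A \emph{ray} is an open half-line issuing from the origin, lines and planes in a vector space pass through the origin, and sums of rays are sums of sets.

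\section{Three-wave systems and their tableaux}\label{s:def}

\subsection{Basic definitions}

Let $\fa$ be a real vector space of dimension $k$. Let $\Xi\subset\fa^*$ be a finite spanning set of nonzero, pairwise nonproportional covectors, regarded as constant 1-forms on $\fa$. For each $\xi\in\Xi$, let $W_\xi\ne0$ be a finite dimensional real vector space, and put
\[
 W=\bigoplus_{\xi\in\Xi}W_\xi,\qquad
 \A=\bigoplus_{\xi\in\Xi}W_\xi\otimes\xi\subset\operatorname{Hom}(\fa,W).
\]
The first prolongation of $\A$ is $\bigoplus W_\xi\otimes\xi^2$. Hence $\A$ is an involutive tableau, with characters $s_1=\dim W$ and $s_2=\dots=s_k=0$.

\begin{defn}
A \emph{three-wave system} with tableau $\A$ is a system
\begin{equation}\label{sys}
 du_\zeta\wedge\zeta=T_\zeta(u):=\sum_{\{\xi,\eta\}}T^\zeta_{\xi\eta}(u_\xi,u_\eta)\qquad(\zeta\in\Xi)
\end{equation}
for $W_\zeta$-valued functions $u_\zeta$ on open subsets of $\fa$. The sum runs over the pairs of distinct elements of $\Xi\setminus\{\zeta\}$, and the maps $T^\zeta_{\xi\eta}:W_\xi\times W_\eta\to W_\zeta\otimes\Lambda^2\fa^*$ are bilinear.
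\end{defn}

Equation \eqref{sys} prescribes the derivative of $u_\zeta$ along the hyperplanes $\zeta=\text{const}$. It can be solved for $du_\zeta$ only if $T_\zeta\wedge\zeta=0$. In that case we write $T_\zeta(u)=S_\zeta(u)\wedge\zeta$, with $S_\zeta$ quadratic in $u$. The solutions are then the integral manifolds of the linear Pfaffian system
\begin{equation}\label{pfaff}
 du_\zeta-S_\zeta(u)-p_\zeta\,\zeta=0\qquad(\zeta\in\Xi)
\end{equation}
on $\fa\times W\times W$, with the volume form of $\fa$ as independence condition. We say that \eqref{sys} is \emph{involutive} if $T_\zeta\wedge\zeta=0$ for all $\zeta$ and \eqref{pfaff} is in involution. By the Cartan--K\"ahler theorem, arbitrary analytic data on a generic line then extend to a local solution.

\begin{prop}\label{invol}
A three-wave system is involutive if and only if it can be written as
\begin{equation}\label{mc}
 d\theta+\tfrac12[\theta\wedge\theta]=0,\qquad \theta=\sum_\xi u_\xi\,\xi,
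\end{equation}
where $[\,,]$ is a skew-symmetric product on $W$ such that $[W_\xi,W_\xi]=0$ and:
\begin{enumerate}
\item for $\xi\neq\eta$, the space $[W_\xi,W_\eta]$ lies in the sum of the $W_\zeta$ with $\zeta\in\spn\{\xi,\eta\}$ and $\zeta\ne\xi,\eta$;
\item the Jacobi identity holds on $W_\xi\times W_\eta\times W_\zeta$ whenever $\xi,\eta,\zeta$ are linearly independent.
\end{enumerate}
\end{prop}

\begin{proof}
The tableau of \eqref{pfaff} is $\A$, which is involutive. Its torsion can be absorbed exactly when $dS_\zeta\wedge\zeta=dT_\zeta$ vanishes modulo \eqref{pfaff} for all $\zeta$.

The part of $dT_\zeta$ which is bilinear in $(p_\xi,u_\eta)$ is $\xi\wedge T^\zeta_{\xi\eta}(p_\xi,u_\eta)$. So the terms containing $p$ vanish if and only if each $T^\zeta_{\xi\eta}$ is divisible by both $\xi$ and $\eta$. This defines the product and gives \eqref{mc}. The condition $T_\zeta\wedge\zeta=0$ becomes (1). Differentiating \eqref{mc} leaves the condition $[[\theta\wedge\theta]\wedge\theta]=0$, which is (2).
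\end{proof}

Note that $W$ is not required to be a Lie algebra, and that (2) is empty when $k=2$.

An \emph{ideal} of the system is a subspace $I=\bigoplus I_\xi$, with $I_\xi\subset W_\xi$, such that $[I,W]\subset I$. Equivalently, the classes of the $u_\xi$ modulo $I$ satisfy a closed system. For $x,y\in W_\xi$, let $\kappa_\xi(x,y)$ be the trace of $w\mapsto[x,[y,w]]$ on $\bigoplus_{\eta\neq\xi}W_\eta$.

\begin{defn}\label{simple}
An involutive three-wave system is \emph{simple} if its only ideals are $0$ and $W$, and at least one of the forms $\kappa_\xi$ is nonzero.
\end{defn}

\subsection{Systems defined by symmetric spaces}\label{ss:cartan}

\begin{defn}
A \emph{Cartan triple} $(\g,\sigma,\fa)$ consists of:
\begin{itemize}
\item a real semisimple Lie algebra $\g$ with an involution $\sigma$, such that $0$ and $\g$ are the only $\sigma$-stable ideals;
\item an abelian subspace $\fa$ of the $(-1)$-eigenspace of $\sigma$, whose elements are $\ad$-diagonalizable over $\R$.
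\end{itemize}
\end{defn}

Write $\g=\g_0\oplus\g_1$ for the symmetric decomposition, and put $\fm=[\fa,\g_0]$ and $\fb=[\fa,\g_1]$. Let $x_1,\dots,x_k$ be the coordinates with respect to a basis $A_1,\dots,A_k$ of $\fa$. The \emph{$G/G_0$-system along $\fa$} is
\begin{equation}\label{terng}
 [A_i,V_{x_j}]-[A_j,V_{x_i}]=[[A_i,V],[A_j,V]],\qquad V:\fa\to\fm .
\end{equation}
When $\fa$ is maximal abelian in $\g_1$, this is the system of \cite{Te}. It holds if and only if
\begin{equation}\label{lax}
 \theta_\lambda=\sum_i\bigl(\lambda A_i+[A_i,V]\bigr)\,dx_i
\end{equation}
is flat for all $\lambda$.

For a ray $\alpha\subset\fa^*$, let $\fr_\alpha$ be the sum of the weight spaces of $\fa$ with weights in $\alpha$. Then $\sigma\fr_\alpha=\fr_{-\alpha}$. Choose one covector $\xi$ on each line containing a nonzero weight. If $\xi\in\alpha$, put $W_\xi=\g_0\cap(\fr_\alpha\oplus\fr_{-\alpha})$, so that $\fb=\bigoplus W_\xi$.

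On $\fr_\alpha\oplus\fr_{-\alpha}$ we have $\ad A=\xi(A)N_\xi$, where $N_\xi$ is invertible and anticommutes with $\sigma$. Hence the formula
\[
 \sum_i[A_i,V]\,dx_i=\sum_\xi u_\xi\,\xi
\]
defines a linear isomorphism $V\mapsto u$ from $\fm$ onto $\fb$. It turns \eqref{terng} into \eqref{mc}, where the product on $W_\xi\times W_\eta$, $\xi\ne\eta$, is the bracket of $\g$. Conditions (1) and (2) of Proposition \ref{invol} follow from the weight decomposition and the Jacobi identity. So \eqref{terng} is an involutive three-wave system, and $\A$ is the Cartan tableau of \cite{MN1}, with $\fa$ not necessarily maximal.

\begin{thm}\label{main}
Let $k\geq3$. Every simple involutive three-wave system in $k$ independent variables is, up to a linear change of each unknown $u_\xi$, the system \eqref{terng} of a Cartan triple. In particular, it admits the Lax pair \eqref{lax}. Conversely, the system of every Cartan triple with $\dim\fa\ge3$ is simple and involutive.
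\end{thm}

\section{The Lie algebra associated with a system}\label{s:lie}

In this section we fix a simple involutive three-wave system with $k\ge3$.

\subsection{Orienting the waves}

Let $R$ be the set of rays spanned by the covectors $\pm\xi$, $\xi\in\Xi$. Two rays $\alpha,\beta$ are \emph{parallel} if $\beta=\pm\alpha$. For $\alpha\in R$ on the line $\R\xi$, let $\fr_\alpha$ be a copy of $W_\xi$. For $x\in W$, write $x_\alpha\in\fr_\alpha$ for the copy of its $W_\xi$-component. Put $\fr=\bigoplus_{\alpha\in R}\fr_\alpha$, and define $\sigma x_\alpha=x_{-\alpha}$.

Let $\alpha\subset\R\xi$ and $\beta\subset\R\eta$ be nonparallel rays, and let $x\in W_\xi$, $y\in W_\eta$. We set
\[
 [x_\alpha,y_\beta]=\sum_{\gamma\in R,\ \gamma\subset\alpha+\beta}[x,y]_\gamma .
\]
This is a partially defined skew-symmetric product on $\fr$, preserved by $\sigma$.

Every ray of the plane spanned by $\xi,\eta$, other than $\pm\alpha$ and $\pm\beta$, lies in exactly one of the four sectors $\pm\alpha\pm\beta$. By Proposition \ref{invol}(1), the map $x\mapsto\sum_\alpha x_\alpha$ therefore identifies $W$ with the fixed space of $\sigma$, and preserves the product on $W_\xi\times W_\eta$ for $\xi\neq\eta$.

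\begin{lemma}\label{basic}
\begin{enumerate}
\item The Jacobi identity holds on $\fr_\alpha\times\fr_\beta\times\fr_\gamma$ if $\alpha,\beta,\gamma$ are linearly independent.
\item Let $J=\bigoplus J_\alpha\subset\fr$ be a $\sigma$-stable subspace with $[J_\alpha,\fr_\beta]\subset J$ for all nonparallel $\alpha,\beta$. Then $J=0$ or $J=\fr$.
\item Each $\fr_\alpha$ is spanned by the $\alpha$-components of products $[b,c]$, where $b\in\fr_\beta$, $c\in\fr_\gamma$, the rays $\beta,\gamma$ are nonparallel, and $\alpha\subset\beta+\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Jacobi sum of $x_\alpha,y_\beta,z_\gamma$ has components only on rays in the open octant $\alpha+\beta+\gamma$. The eight choices of signs give disjoint octants, and the total of the eight sums is the Jacobi sum of $x,y,z$ in $W$, which is zero. This proves (1).

In (2), the fixed space of $\sigma$ in $J$ is an ideal of the system. For (3), the components of all products span an ideal of $W$. It is nonzero because some $\kappa_\xi\ne0$, so it equals $W$.
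\end{proof}

\subsection{The representation attached to a plane}

For a plane $\ell\subset\fa^*$, put
\[
 \fr_\ell=\bigoplus_{\alpha\subset\ell}\fr_\alpha,\qquad U_\ell=\bigoplus_{\mu\not\subset\ell}\fr_\mu .
\]
Since $k\geq3$, we have $U_\ell\neq0$. Fix a norm on $\fa^*/\ell$. For a ray $\mu\not\subset\ell$, let $p_\ell(\mu)$ be the point of $\mu$ whose class has norm one. Then
\begin{equation}\label{position}
 \alpha\subset\ell,\quad \nu\subset\mu+\alpha\quad\Longrightarrow\quad p_\ell(\nu)-p_\ell(\mu)\in\alpha .
\end{equation}
We regard $U_\ell$ as graded by the points $p_\ell(\mu)$. For a ray $\alpha\subset\ell$, let $E_\alpha\subset\End(U_\ell)$ be the span of the homogeneous operators whose degree lies in $\alpha$. Let $E_0$ be the space of operators of degree zero. The sum of $E_0$ and all the $E_\alpha$ is direct.

For $x\in\fr_\ell$, let $\pi_\ell x$ be the operator $[x,\cdot\,]$ on $U_\ell$. By \eqref{position}, $\pi_\ell(\fr_\alpha)\subset E_\alpha$. By Lemma \ref{basic}(1),
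\begin{equation}\label{hom}
 \pi_\ell[x,y]=[\pi_\ell x,\pi_\ell y]
\end{equation}
whenever $x,y\in\fr_\ell$ lie on nonparallel rays.

Let $\fd$ be the Lie algebra of linear maps of $\fr$ which preserve every $\fr_\alpha$ and are derivations of the partial product. For $D\in\fd$, put $\pi_\ell D=D|_{U_\ell}\in E_0$. Then $[\pi_\ell D,\pi_\ell x]=\pi_\ell(Dx)$ for $x\in\fr_\ell$.

\begin{lemma}\label{faithful}
The map $\pi_\ell$ is injective on $\fr_\ell\oplus\fd$.
\end{lemma}

\begin{proof}
By directness, the kernel is the sum of its intersections with $\fd$ and with the $\fr_\alpha$. Its part $J$ in $\fr_\ell$ is $\sigma$-stable and satisfies $[J,U_\ell]=0$. By \eqref{hom}, it is also stable under products with nonparallel elements of $\fr_\ell$. As $J\ne\fr$, Lemma \ref{basic}(2) gives $J=0$. Finally, if $\pi_\ell D=0$, then $\pi_\ell(Dx)=0$ for all $x\in\fr_\ell$, so $D=0$.
\end{proof}

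\subsection{The missing brackets}

The differential equations say nothing about the bracket of two elements on the same line. We now recover it. For $\alpha\in R$, put $X=\bigoplus_{\beta\neq\pm\alpha}\fr_\beta$. Every $x\in\fr_\alpha\oplus\fr_{-\alpha}$ defines an operator $\ad x$ on $X$.

\begin{lemma}\label{key}
For $x,y\in\fr_\alpha\oplus\fr_{-\alpha}$, there are unique $z\in\fr_\alpha\oplus\fr_{-\alpha}$ and $D\in\fd$ such that $[\ad x,\ad y]=\ad z+D$ on $X$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{faithful}. To prove existence, let $\mathcal G$ be the set of operators $G$ on $X$ which, for every plane $\ell\supset\alpha$, preserve $U_\ell$ and $X\cap\fr_\ell$ and satisfy
\begin{equation}\label{G}
 \pi_\ell(Gv)=[G|_{U_\ell},\pi_\ell v]\qquad(v\in X\cap\fr_\ell).
\end{equation}
This is a Lie algebra. By \eqref{hom}, it contains $\ad\fr_{\pm\alpha}$. From \eqref{G} and Lemma \ref{faithful} we obtain, for $G\in\mathcal G$ and any one plane $\ell\supset\alpha$:
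\begin{itemize}
\item[(a)] if $G|_{U_\ell}=0$, then $G=0$;
\item[(b)] if $G|_{U_\ell}\in E_0$, then $G$ preserves every $\fr_\beta\subset X$.
\end{itemize}

\vskip0.2cm
First, we find $z$. By linearity, symmetry and Lemma \ref{basic}(3), we may assume that $x$ is the $\alpha$-component of $[b,c]$, with $b\in\fr_\beta$ and $c\in\fr_\gamma$. Let $\ell$ be the plane of $\beta$ and $\gamma$, and write $\pi=\pi_\ell$. We have $[b,c]=x+x'$ with $x'\in X\cap\fr_\ell$. By \eqref{hom},
\[
 [\pi x,\pi y]=[\pi[b,y],\pi c]+[\pi b,\pi[c,y]]-\pi[x',y].
\]
The components of $[b,y]$ which are not parallel to $\gamma$ contribute elements of $\pi(\fr_\ell)$. The others contribute elements of $E_\gamma+E_0+E_{-\gamma}$. The second term is treated in the same way, with $\beta$ in place of $\gamma$.

It follows that the $E_{\pm\alpha}$-components of $[\pi x,\pi y]$ lie in $\pi(\fr_{\pm\alpha})$. On the other hand, $[\pi x,\pi y]\in E_\alpha+E_0+E_{-\alpha}$. So there is $z\in\fr_\alpha\oplus\fr_{-\alpha}$ such that
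\[
 D=[\ad x,\ad y]-\ad z\in\mathcal G
\]
restricts to an element of $E_0$. By (b), $D$ preserves every $\fr_\beta\subset X$.

\vskip0.2cm
Next, we extend $D$ to $\fr_{\pm\alpha}$. We claim that for $w\in\fr_\alpha$ there is $w'\in\fr_\alpha$ with $[D,\ad w]=\ad w'$ on $X$. We may assume that $w$ is the $\alpha$-component of a product $[b,c]$ as above, in some plane $m$. By \eqref{hom} and \eqref{G},
\[
 [D|_{U_m},\pi_m[b,c]]=\pi_m\bigl([Db,c]+[b,Dc]\bigr).
\]
Let $w'$ be the $\alpha$-component of $[Db,c]+[b,Dc]$. Taking $E_\alpha$-components, we see that $[D,\ad w]-\ad w'$ vanishes on $U_m$. By (a), it vanishes on $X$. The element $w'$ is unique by Lemma \ref{faithful}, and we put $Dw=w'$. We define $D$ on $\fr_{-\alpha}$ in the same way.

\vskip0.2cm
Finally, we check the Leibniz rule for $v,v'$ on two rays which span a plane $m$. If $\alpha\subset m$, then $\pi_m(Dw)=[D|_{U_m},\pi_mw]$ for all $w\in\fr_m$. The rule follows from \eqref{hom} and the injectivity of $\pi_m$.

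If $\alpha\not\subset m$, the rays of $v$ and $v'$ are independent modulo the line of $\alpha$. The operators in $\ad\fr_{\pm\alpha}$ do not change the class of a ray modulo this line, and they satisfy the Leibniz rule on all such pairs by Lemma \ref{basic}(1). Hence so does $D$.
\end{proof}

We define $[x,y]=z+D$, and $[D,w]=Dw$ for $D\in\fd$ and $w\in\fr$. Together with the commutator on $\fd$, this gives a bracket on all of $\fr\oplus\fd$.

For each plane $\ell$, the space $\fr_\ell\oplus\fd$ is closed under the bracket, and $\pi_\ell$ embeds it in $\End(U_\ell)$ preserving brackets. So the Jacobi identity holds there. Three elements, each taken from $\fd$ or from some $\fr_\alpha$, either lie in one such space or lie on three independent rays. By Lemma \ref{basic}(1), $\fr\oplus\fd$ is therefore a Lie algebra. The uniqueness in Lemma \ref{key} shows that $\sigma$ extends to an automorphism of it.

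Let $\g$ be the subalgebra generated by $\fr$. Then $\g=\fr\oplus\fc$ with $\fc\subset\fd$, and
\begin{equation}\label{graded}
 [\fc,\fr_\alpha]\subset\fr_\alpha,\qquad
 [\fr_\alpha,\fr_\alpha]\subset\fr_\alpha,\qquad
 [\fr_\alpha,\fr_{-\alpha}]\subset\fr_\alpha\oplus\fc\oplus\fr_{-\alpha}.
\end{equation}
The middle inclusion holds because $[E_\alpha,E_\alpha]\subset E_\alpha$.

\begin{prop}\label{ss}
The Lie algebra $\g$ is semisimple, and its only $\sigma$-stable ideals are $0$ and $\g$. The Killing form pairs $\fr_\alpha$ with $\fr_{-\alpha}$ and $\fc$ with itself, and $\fc_\C$ contains a Cartan subalgebra $\h$ of $\g_\C$.
\end{prop}

\begin{proof}
Let $x\in\fr_\alpha$, and let $y$ lie in $\fc$ or in $\fr_\beta$ with $\beta\neq-\alpha$. Choose a plane $\ell$ containing these rays and a vector $A\in\fa$ on which they are positive. As a module over $\fr_\ell\oplus\fc$, the algebra $\g$ is the sum of $U_\ell$ and a submodule of $\End(U_\ell)$. On both $U_\ell$ and $\End(U_\ell)$, the operator $\ad x\ad y$ strictly raises the degree evaluated at $A$. So it is nilpotent. In particular, $\ad x$ is nilpotent, and $x$ is orthogonal to $y$ for the Killing form $B$.

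The kernel of $B$ is thus the sum of its intersections with $\fc$ and with the $\fr_\alpha$. By Lemma \ref{basic}(2), its intersection with $\fr$ is $0$ or $\fr$.

In the second case $B=0$, so $\g$ is solvable. By Lie's theorem, all elements of $\fr$ then act on $\g_\C$ by strictly triangular matrices in a common basis. This makes every $\kappa_\xi$ vanish, a contradiction. In the first case, the kernel is an ideal contained in $\fc$. It then acts trivially on $\fr$, and so is zero. Hence $\g$ is semisimple.

\vskip0.2cm
Now choose $A\in\fa$ on which no ray of $R$ vanishes. Let $\fn^\pm$ be the sum of the $\fr_\alpha$ with $\pm\alpha(A)>0$. These are subalgebras on which $B$ vanishes. By Cartan's criterion they are solvable, so they lie in Borel subalgebras $\mathfrak p^\pm$ of $\g_\C$. Being spanned by nilpotent elements, they lie in the nilradicals $(\mathfrak p^\pm)^\perp$. Therefore
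\[
 \mathfrak p^\pm\subset(\fn^\pm_\C)^\perp=\fc_\C\oplus\fn_\C^\pm .
\]
Any two Borel subalgebras contain a common Cartan subalgebra $\h$ \cite[Ch.~VIII, \S3]{Bo}, and here $\h\subset\fc_\C$.

Each root space of $\h$ lies in $\fc_\C$ or in a single $(\fr_\alpha)_\C$. Hence every ideal of $\g$ is the sum of its intersections with $\fc$ and the $\fr_\alpha$. If it is $\sigma$-stable, it is $0$ or $\g$, by Lemma \ref{basic}(2) and the argument just used for the kernel of $B$.
\end{proof}

\section{Ray gradings of root systems}\label{s:roots}

Let $\Phi$ be a reduced irreducible root system spanning a Euclidean space $\mathbb E$. We write $s_\delta$ for the reflection in a root $\delta$.

\begin{defn}
A \emph{ray grading} of $\Phi$ assigns to each root $\delta$ a set $\rho(\delta)\subset\fa^*$, which is a ray or $\{0\}$, in such a way that $\rho(-\delta)=-\rho(\delta)$ and
\[
 \rho(\delta+\epsilon)\subset\rho(\delta)+\rho(\epsilon)\qquad\text{whenever }\delta,\ \epsilon,\ \delta+\epsilon\in\Phi .
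\]
The root $\delta$ is \emph{null} if $\rho(\delta)=\{0\}$.
\end{defn}

\begin{thm}\label{linear}
If the sets $\rho(\delta)$ span a space of dimension at least three, there is a linear map $v:\mathbb E\to\fa^*$ such that $v(\delta)\in\rho(\delta)$ for all $\delta\in\Phi$.
\end{thm}

For a subspace $F\subset\fa^*$, put $\Phi_F=\{\delta\in\Phi:\rho(\delta)\subset F\}$. Fix a norm on $\fa^*/F$. For $\mu\notin\Phi_F$, let $p_F(\mu)$ be the point of $\rho(\mu)$ whose class has norm one. Define a linear map $v_F:\mathbb E\to\fa^*$ by
\[
 v_F(\epsilon)=\sum_{\mu\in\Phi\setminus\Phi_F}(\epsilon,\mu)\,p_F(\mu).
\]

\begin{lemma}\label{average}
Suppose that $\Phi_F\neq\Phi$. Then:
\begin{enumerate}
\item the roots outside $\Phi_F$ span $\mathbb E$;
\item $v_F(\delta)\in\rho(\delta)$ for every $\delta\in\Phi_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta\in\Phi_F$ and $\mu\notin\Phi_F$. If $\mu+\delta$ is a root, then it lies outside $\Phi_F$ and $p_F(\mu+\delta)-p_F(\mu)\in\rho(\delta)$, as in \eqref{position}. Root strings are unbroken, so $s_\delta$ permutes $\Phi\setminus\Phi_F$. The span of this set is therefore stable under all reflections, and irreducibility gives (1).

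Pairing $\mu$ with $s_\delta\mu$, we get
\[
 v_F(\delta)=\sum_{\mu\notin\Phi_F,\ (\delta,\mu)>0}(\delta,\mu)\,\bigl(p_F(\mu)-p_F(s_\delta\mu)\bigr).
\]
The sum is nonempty by (1), and each term lies in $\rho(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Lemma \ref{average} applies to every plane $\ell\subset\fa^*$. We shall glue the maps $v_\ell$.

Choose $A\in\fa$ on which none of the rays $\rho(\delta)$ vanishes. The set of roots with $\rho(\delta)(A)\geq0$ is closed, and it contains $\delta$ or $-\delta$ for each root $\delta$. So it contains a positive system \cite[Ch.~VI, \S1.7]{Bo}. Let $\Pi$ be the corresponding base.

Call two non-null simple roots $a,b$ \emph{neighbors} if all interior vertices of the path $K$ joining them in the Dynkin diagram are null. For a plane $\ell$ containing $\rho(a)$ and $\rho(b)$, we call the pair $(v_\ell(a),v_\ell(b))$, up to a common positive factor, the \emph{ratio} of $a$ and $b$.

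\vskip0.2cm
\emph{Step 1. The ratio does not depend on $\ell$.} There is something to prove only if $\rho(a)=\rho(b)$. Let $F$ be the line containing this ray, so that $K\subset\Phi_F$. The set $\Phi\setminus\Phi_\ell$ is the disjoint union of the sets $\Phi_m\setminus\Phi_F$, where $m\ne\ell$ runs over the planes containing $F$.

Let $O\subset\Phi_m\setminus\Phi_F$ be an orbit of the Weyl group of $K$. For $\mu\in O$, the vectors $p_\ell(\mu)$ and $v_m(\mu)$ lie on the same ray. Modulo $F$, both are independent of $\mu$. Hence $p_\ell=c_Ov_m$ on $O$, for a constant $c_O>0$. Since $K$ is connected, Schur's lemma gives
\[
 \sum_{\mu\in O}(\epsilon,\mu)\,\mu=d_O\,\epsilon\qquad(\epsilon\in\spn K),
\]
where $d_O\geq0$, with equality only if $O\perp K$.

Call $m$ \emph{active} if $\Phi_m\setminus\Phi_F$ is not orthogonal to $K$. There are finitely many active planes. On $\spn K$, we have shown that $v_\ell$ is a combination, with positive coefficients, of the $v_m$ for all active $m\neq\ell$. Define $r_\ell>0$ by $v_\ell(a)=r_\ell\, v_\ell(b)$. Then $r_\ell$ is a weighted mean, with positive weights, of the $r_m$ for all active $m\ne\ell$.

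Applying this to an active plane with the largest $r_\ell$, we find that $r_m$ is the same for all active planes. It is then the same for all planes containing $F$.

\vskip0.2cm
\emph{Step 2. There are vectors $v(a)\in\rho(a)$, $a\in\Pi$, which realize the ratios of all pairs of neighbors.} The Dynkin diagram is a tree. So every cycle of neighbors consists of vertices adjacent to a single connected set $Z$ of null vertices. These vertices are pairwise neighbors, and it suffices to check consistency for three of them, $a,b,c$.

If their rays lie in a plane $\ell$, the map $v_\ell$ realizes all three ratios. Suppose that the rays are independent. The sum of the vertices of a connected subdiagram is a root. Let $\delta$ be this root for $Z\cup\{a,b,c\}$. Adding the vertices one at a time, we see that $\rho(\delta)$ contains a vector $w_a+w_b+w_c$, with $w_a\in\rho(a)$, $w_b\in\rho(b)$ and $w_c\in\rho(c)$.

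Now $\delta-c$ is a root, and $\rho(\delta)\subset\rho(\delta-c)+\rho(c)$. If $\ell$ is the plane of $\rho(a)$ and $\rho(b)$, then $\rho(\delta-c)$ contains $v_\ell(a)+v_\ell(b)$. So $(w_a,w_b)$ is the ratio of $a$ and $b$. By symmetry, $(w_a,w_b,w_c)$ realizes all three ratios.

\vskip0.2cm
\emph{Step 3. The linear extension of $v$ has the required property.} We show that $v(\delta)\in\rho(\delta)$ for positive roots $\delta$, by induction on the height. Suppose first that the support of $\delta$ lies in some $\Phi_\ell$. The support is connected, so $v$ is a positive multiple of $v_\ell$ on it, and Lemma \ref{average} applies.

Suppose now that the support lies in no $\Phi_\ell$. Consider the decompositions $\delta=\mu+\nu$ into positive roots. By induction, both $v(\delta)$ and $\rho(\delta)$ lie in $\rho(\mu)+\rho(\nu)$. If one of these sums is a ray or $\{0\}$, we are done. Otherwise each of them is a planar sector. If two of the planes are distinct, then $v(\delta)$ and $\rho(\delta)$ lie on their line of intersection. Both are positive on $A$, and again we are done.

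It remains to exclude that all the planes equal one plane $\ell$. Call a positive root of $\Phi_\ell$ \emph{pure} if both terms of each of its decompositions lie in $\Phi_\ell$. In the remaining case $\delta$ is pure.

Let $\delta=\mu+\nu$ be any pure root, and let $\mu=\mu_1+\mu_2$ be a decomposition. For root vectors we have $[[e_{\mu_1},e_{\mu_2}],e_\nu]\neq0$. So $\mu_1+\nu$ or $\mu_2+\nu$ is a root. By purity, one of $\mu_1,\mu_2$ lies in $\Phi_\ell$. Since $\mu\in\Phi_\ell$, so does the other. Thus $\mu$ is pure, and likewise $\nu$. By descent on the height, the support of a pure root lies in $\Phi_\ell$. This contradicts our assumption.
\end{proof}

\section{The classification and its consequences}\label{s:proof}

\subsection{Proof of Theorem \ref{main}}

Given a simple involutive system with $k\ge3$, let $\g$, $\sigma$ and $\h$ be as in Proposition \ref{ss}. For a root $\delta$, put $\rho(\delta)=\alpha$ if its root space lies in $(\fr_\alpha)_\C$, and $\rho(\delta)=\{0\}$ if it lies in $\fc_\C$. By \eqref{graded}, the definition of the product, and the statement on the Killing form, $\rho$ is a ray grading of the root system of each simple ideal of $\g_\C$.

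These ideals are permuted transitively by the group generated by $\sigma$ and complex conjugation. This group preserves each $(\fr_\alpha\oplus\fr_{-\alpha})_\C$. So the rays of each simple ideal span $\fa^*$, and Theorem \ref{linear} applies to all of them. Dualizing and adding the resulting maps, we obtain a linear map $H:\fa\to\h$ with the following property:

\begin{quote}
$(*)$ The image of $H$ lies in the center of $\fc_\C$, and $\ad H$ is diagonalizable on each $(\fr_\alpha)_\C$, with weights in $\alpha$.
\end{quote}

The maps $\overline H$ and $-\sigma H$ also satisfy $(*)$. So does any sum of maps satisfying $(*)$, because their images commute. Hence
\[
 L=H+\overline H-\sigma H-\sigma\overline H
\]
satisfies $(*)$. It is real, $\sigma L=-L$, and $L$ is injective because $R$ spans $\fa^*$.

Identify $\fa$ with $L(\fa)$. Then $(\g,\sigma,\fa)$ is a Cartan triple, and $\fr_\alpha$ is the sum of its weight spaces with weights in $\alpha$. The space $W$ is the fixed space of $\sigma$ in $\fr$, and its product on $W_\xi\times W_\eta$, $\xi\neq\eta$, is the bracket of $\g$. By Section \ref{ss:cartan}, the given system is \eqref{terng}.

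\vskip0.2cm
Conversely, let $(\g,\sigma,\fa)$ be a Cartan triple with $\dim\fa\geq3$. We know that its system is involutive, and must show that it is simple. Let $\fc$ be the centralizer of $\fa$, and choose a Cartan subalgebra $\h\supset\fa$ of $\g_\C$. Put $\rho(\delta)=\R_{>0}\,\delta|_\fa$. As above, the rays of each simple ideal span $\fa^*$. By Lemma \ref{average}(1), for any line $F\subset\fa^*$ the roots $\mu$ with $\rho(\mu)\not\subset F$ span $\h^*$.

Let $\delta$ be a non-null root, let $F=\R\xi$ be its line, and let $X$ be the sum of the root spaces with rays outside $F$. Then $X=X^+\oplus\sigma X^+$, where $X^+$ is defined by the sign of a generic linear function on $\fa^*/F$. The space $X^+$ is isomorphic to $\bigoplus_{\eta\ne\xi}(W_\eta)_\C$ as a module for $W_\xi$. Operators of nonzero $\fa$-weight have zero trace, so
\[
 \kappa_\xi(e_\delta+\sigma e_\delta,\ e_{-\delta}+\sigma e_{-\delta})=\operatorname{tr}_X(\ad e_\delta\ad e_{-\delta}).
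\]
This is nonzero, because the copy of $\mathfrak{sl}_2$ defined by $\delta$ acts nontrivially on $X$.

Next, let $I$ be an ideal of the system, and let $J=\bigoplus J_\alpha$ be the complex span of the $\fr_\alpha$-components of its elements. Then $[J_\alpha,\fr_\beta]\subset J$ for nonparallel $\alpha,\beta$. Hence $[e_\mu,e_\nu]$ maps $J_\alpha$ into $J$ whenever $\mu,\nu$ are non-null roots on a common line not containing $\alpha$.

These brackets span a space containing $\fc_\C$. Indeed, the coroots of such roots $\mu$ span $\h$. Moreover, for a null root $\epsilon$ we can choose such a $\mu$ with $(\mu,\epsilon)>0$, and then $e_\epsilon$ is a multiple of $[e_\mu,e_{\epsilon-\mu}]$. So $J$ is $\fc$-stable. It is thus a sum of root spaces, for a set $\Psi$ of roots which is stable under the reflections in null roots.

Let $\delta\in\Psi$, and let $\epsilon$ be a non-null root with $(\delta,\epsilon)\neq0$. We claim that $\epsilon\in\Psi$. If the two rays are nonparallel, one of $\epsilon\pm\delta$ is a root. When it is $\epsilon-\delta$, one bracket with $e_\delta$ gives $\epsilon\in\Psi$. When it is $\epsilon+\delta$, this root lies in $\Psi$, and bracketing with $e_{-\delta}$ gives $\epsilon\in\Psi$. If the rays are parallel, choose a root $\mu$ off their line with $(\mu,\delta)\neq0$. Then $\mu$ and $s_\delta\mu$ lie in $\Psi$, and one of them is not orthogonal to $\epsilon$, so the first case applies.

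It follows that $\spn\Psi$ is stable under the Weyl group, and that $\Psi$ consists of all non-null roots of an ideal of $\g_\C$. As $J$ is stable under $\sigma$ and conjugation, $I$ is $0$ or $W$. \qed

\subsection{Conservative systems}

We call an involutive three-wave system \emph{conservative} if $W$ has a positive definite scalar product for which the $W_\xi$ are orthogonal and $\langle[x,y],z\rangle$ is alternating.

\begin{cor}
A conservative involutive three-wave system in $k\geq3$ variables which does not split into two uncoupled systems is the system \eqref{terng} of a Cartan triple.
\end{cor}

\begin{proof}
If $I$ is an ideal, so is $I^\perp$, and $[I,I^\perp]\subset I\cap I^\perp=0$. So there are no proper ideals, and the product is nonzero. For $x\in W_\xi$ the operator $[x,\cdot\,]$ is skew-symmetric, so $\kappa_\xi(x,x)<0$ unless it vanishes. The system is therefore simple.
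\end{proof}

Thus every conservative involutive three-wave system is a sum of uncoupled free waves, systems in two variables, and $G/G_0$-systems.

\subsection{Scalar waves}

\begin{cor}
Consider a simple involutive three-wave system with $k\geq3$ and $\dim W_\xi=1$ for all $\xi$. Then $\g$ is a split simple Lie algebra of rank $r\geq k$, the space $\fa$ lies in a split Cartan subalgebra on which $\sigma=-1$, and $\Xi$ consists, up to scale, of the restrictions to $\fa$ of the positive roots. In particular, the number of waves is
\[
 \tfrac12r(r+1),\quad r^2,\quad r(r-1)\quad(r\geq3),\qquad\text{or}\quad 24,\ 36,\ 63,\ 120 .
\]
\end{cor}

\begin{proof}
The algebra $\fc$ acts faithfully on the sum of the real lines $\fr_\alpha$ and preserves each of them. So $\fc$ is a split Cartan subalgebra, and each ray of $R$ carries exactly one root. Hence $\sigma$ sends each root to its negative. It then preserves each simple ideal, so $\g$ is simple. The listed numbers are the numbers of positive roots in the irreducible reduced root systems of rank at least three.
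\end{proof}

\subsection{The role of the hypotheses}

\begin{remark}
Theorem \ref{main} is false for $k=2$. Take five lines in $\R^2$ and $W_\xi=\R e_\xi$. Put $[e_\xi,e_\eta]=\sum_\zeta c_{\xi\eta\zeta}e_\zeta$, where $c$ is alternating and nonzero on all triples of distinct indices. The system is involutive, conservative and simple, and each product $[e_\xi,e_\eta]$ has three nonzero components. In a system \eqref{terng} with scalar waves, a product has at most two components, corresponding to the sum and the difference of two roots.
\end{remark}

\begin{remark}
If a wave is allowed to enter its own equation, there are further examples. Let $u_1,\dots,u_k$ take values in a simple Lie algebra, and let $z_1,\dots,z_k$ be distinct real numbers. The chiral system of Zakharov and Mikhailov \cite{ZMi},
\[
 \frac{\partial u_i}{\partial x_j}=\frac{[u_i,u_j]}{z_i-z_j}\qquad(i\neq j),
\]
is compatible and has no proper ideals. Its characteristic covectors $dx_i$ are independent, so it is not of the form \eqref{terng}. It is nevertheless integrable, with Lax form $\sum_i u_i\,dx_i/(\lambda-z_i)$.
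\end{remark}

\begin{remark}
Apart from ensuring that the product is nonzero, the condition on $\kappa_\xi$ in Definition \ref{simple} was used only to exclude that $\g$ is solvable. We do not know whether, for $k\geq3$, it follows from the absence of proper ideals.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABS} V. E. Adler, A. I. Bobenko and Yu. B. Suris, \emph{Classification of integrable equations on quad-graphs. The consistency approach}, Comm. Math. Phys. \textbf{233} (2003), 513--543.

\bibitem{Bo} N. Bourbaki, \emph{Lie groups and Lie algebras}, Chapters 1--3, 4--6 and 7--9, Springer.

\bibitem{BCGGG} R. L. Bryant, S.-S. Chern, R. B. Gardner, H. L. Goldschmidt and P. A. Griffiths, \emph{Exterior differential systems}, MSRI Publications 18, Springer, 1991.

\bibitem{Fe} E. V. Ferapontov, \emph{Isoparametric hypersurfaces in spheres, integrable nondiagonalizable systems of hydrodynamic type, and $N$-wave systems}, Differential Geom. Appl. \textbf{5} (1995), 335--369.

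\bibitem{FP} D. Ferus and F. Pedit, \emph{Curved flats in symmetric spaces}, Manuscripta Math. \textbf{91} (1996), 445--454.

\bibitem{Ko} M. Koecher, \emph{Imbedding of Jordan algebras into Lie algebras I}, Amer. J. Math. \textbf{89} (1967), 787--816.

\bibitem{MN1} E. Musso and L. Nicolodi, \emph{Tableaux over Lie algebras, integrable systems, and classical surface theory}, arXiv:math/0412169.

\bibitem{MN2} E. Musso and L. Nicolodi, \emph{A class of overdetermined systems defined by tableaux: involutiveness and Cauchy problem}, arXiv:math/0602676.

\bibitem{MN3} E. Musso and L. Nicolodi, \emph{Differential systems associated with tableaux over Lie algebras}, arXiv:0705.2715.

\bibitem{Te} C.-L. Terng, \emph{Soliton equations and differential geometry}, J. Differential Geom. \textbf{45} (1997), 407--445.

\bibitem{TW} C.-L. Terng and E. Wang, \emph{Curved flats, exterior differential systems, and conservation laws}, in: Complex, contact and symmetric manifolds, Progr. Math. 234, Birkh\"auser, 2005.

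\bibitem{Th} G. Thorbergsson, \emph{Isoparametric foliations and their buildings}, Ann. of Math. \textbf{133} (1991), 429--446.

\bibitem{Ti} J. Tits, \emph{Buildings of spherical type and finite BN-pairs}, Lecture Notes in Math. 386, Springer, 1974.

\bibitem{ZM} V. E. Zakharov and S. V. Manakov, \emph{The theory of resonance interaction of wave packets in nonlinear media}, Soviet Phys. JETP \textbf{42} (1975), 842--850.

\bibitem{ZMi} V. E. Zakharov and A. V. Mikhailov, \emph{Relativistically invariant two-dimensional models of field theory which are integrable by means of the inverse scattering problem method}, Soviet Phys. JETP \textbf{47} (1978), 1017--1027.

\bibitem{ZS} V. E. Zakharov and E. I. Schulman, \emph{Degenerative dispersion laws, motion invariants and kinetic equations}, Physica D \textbf{1} (1980), 192--202.

\end{thebibliography}

\end{document}
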